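\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Dn}{\mathcal{D}_n}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[A short proof of the Landis-type estimate for Dirac operators]{A short proof of the quantitative Landis-type estimate for Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Das, Fanelli and Roncal on unique continuation at infinity for the Dirac equation $(\Dn+\VV)\varphi=0$ in $\R^n$ with a bounded matrix-valued potential. The proof differentiates, once, the inner product of two dilates of the solution, and then locates the maximum of a function of the radius. It needs no Carleman inequality, frequency function, cut-off or elliptic regularity theory. It also improves the lower bound $\exp(-\kappa R^2(\log R)^2)$ to $\exp(-\kappa R^2\log R)$, and an example shows that the latter is optimal in every dimension $n\geq2$.
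\end{abstract}

\maketitle

\section{Introduction}

This note concerns lower bounds at infinity for solutions of the Dirac equation
\begin{equation}\label{Eq:Dirac}
(\Dn+\VV)\varphi=0 \quad\text{in } \R^n .
\end{equation}
Here $\Dn$ is the massless Dirac operator on $\CC^N$-valued functions (see Section \ref{Sec:Prelim}), and $\VV:\R^n\to\CC^{N\times N}$ is measurable and bounded. The size of a bounded solution $\UU$ at distance $R$ from the origin is measured by
$$
M_R[\UU]:=\inf_{|x|=R}\Big[\sup_{B_1(x)}|\UU|\Big],
$$
and the question is how small this quantity can be when $|\UU(0)|=1$.

For the Schr\"odinger equation $(-\Delta+V)u=0$ with bounded $V$, Landis conjectured that a nontrivial solution cannot decay faster than exponentially, see \cite{KL88}. Meshkov \cite{M91} found that for complex potentials the critical rate is instead $\e^{-C|x|^{4/3}}$, and Bourgain and Kenig \cite{BK05} proved the quantitative bound $M_R[u]\geq c\,\e^{-CR^{4/3}\log R}$ by means of a Carleman inequality. Much better bounds hold for real solutions in the plane \cite{KSW15,LMNN20}.

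For \eqref{Eq:Dirac}, Cassano \cite{Ca22} excluded decay faster than every Gaussian, and constructed a solution with Gaussian decay in the plane. The quantitative result is due to Das, Fanelli and Roncal \cite[Theorem 1.1]{DFR26}: every bounded solution with $|\UU(0)|=1$ satisfies
\begin{equation}\label{Est:DFR}
M_R[\UU]\geq c\,\e^{-\kappa R^2(\log R)^2}
\end{equation}
for some $c,\kappa>0$ and all large $R$. Their proof runs the rescaling and cut-off argument of \cite{BK05} with a Carleman inequality quoted from Enblom \cite{En15}. To exploit the normalization at the origin, they also prove a H\"older regularity theorem, using the Mihlin multiplier theorem and a Sobolev bootstrap. Our purpose is to replace all these tools by one integration by parts. The resulting estimate contains \eqref{Est:DFR}.

\begin{theorem}\label{Thm:main}
Let $\VV\in L^\infty(\R^n;\CC^{N\times N})$, and let $\UU\in H^1_{\operatorname{loc}}(\R^n;\CC^N)$ be a bounded solution of \eqref{Eq:Dirac} with $|\UU(0)|=1$. Then
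\begin{equation}\label{Est:main}
M_R[\UU]\geq \e^{-\kappa R^2\log R}\qquad\text{for all } R\geq 2 .
\end{equation}
One can take $\kappa=C_n\big(1+\|\VV\|_{L^\infty}^2+\log\|\UU\|_{L^\infty}\big)$, where $C_n$ depends only on $n$.
\end{theorem}

The value $\UU(0)$ is that of the continuous representative, whose existence is part of Lemma \ref{Lem:mean}.

The model for our proof is a classical property of harmonic functions: the integral of $u(a\omega)u(b\omega)$ over the unit sphere depends only on the product $ab$, and this implies unique continuation \cite[Problem 2.18]{GT01}. We observe that, for a solution of \eqref{Eq:Dirac}, the corresponding integral changes little while $ab$ is fixed and $b-a$ is small. This gives a maximum principle for the quadratic means of $\UU$ over concentric balls, weighted by $r^{-\tau}\e^{Cr^2}$ (Lemma \ref{Lem:max}). As in \cite{BK05,DFR26}, we then center the balls at the distant point and take $\tau$ large.

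Lemma \ref{Lem:max} is a form of approximate logarithmic convexity. Such statements go back to Agmon and Nirenberg \cite{AN67} for abstract evolution equations, and they are usually proved by differentiating a frequency function; for Dirac equations see \cite{BW23,MO21}. Our weight is also admissible in the Carleman inequalities with radial weights of \cite{En15} and \cite[Section 2]{Ca22}. The gain of a logarithm should therefore be attributed to the choice of weight, while the simplification comes from Lemmas \ref{Lem:mean} and \ref{Lem:max}.

Finally, Proposition \ref{Prop:sharp} shows that the remaining logarithm cannot be removed. This complement plays no role in the proof of Theorem \ref{Thm:main}. None of our proofs relies on a result from the works cited above.

As for notation, $B_r(x)$ is the open ball of radius $r$ and center $x$, and $B_1:=B_1(0)$. Vectors carry the Euclidean norm and matrices the operator norm. We abbreviate
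$$
K:=\max\{1,\|\VV\|_{L^\infty}\},\qquad \Lambda:=\|\UU\|_{L^\infty}.
$$

\section{Preliminaries}\label{Sec:Prelim}

We first rewrite \eqref{Eq:Dirac} as an ordinary differential equation in the space $L^2(B_1;\CC^N)$, which we equip with the normalized inner product and norm
$$
\langle v,w\rangle:=\frac1{|B_1|}\int_{B_1}\langle v(y),w(y)\rangle_{\CC^N}\dd y,\qquad \|v\|:=\langle v,v\rangle^{1/2}.
$$

\subsection{Dirac operator}
Let $N=2^{\lfloor (n+1)/2\rfloor}$, and let $\alpha_1,\dots,\alpha_n$ be Hermitian $N\times N$ matrices with $\alpha_j\alpha_k+\alpha_k\alpha_j=2\delta_{jk}I$. The Dirac operator is $\Dn:=-i\sum_j\alpha_j\partial_j$. A function in $H^1_{\operatorname{loc}}$ is a (weak) solution of \eqref{Eq:Dirac} exactly when the equation holds almost everywhere.

For $y\in\R^n$ put $\alpha\cdot y:=\sum_j y_j\alpha_j$. The anticommutation relations give $|(\alpha\cdot y)\xi|=|y||\xi|$ for $\xi\in\CC^N$, and
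\begin{equation}\label{Eq:polar}
i(\alpha\cdot y)\Dn=\sum_{j,k}\alpha_j\alpha_k\,y_j\partial_k=y\cdot\nabla+L,
\qquad L:=\sum_{j<k}\alpha_j\alpha_k\,(y_j\partial_k-y_k\partial_j).
\end{equation}
This is the usual polar decomposition of $\Dn$, cf.\ \cite{Ca22,DO99,J86}. The vector field $y_j\partial_k-y_k\partial_j$ is divergence free and tangent to $\partial B_1$, so it is skew-symmetric by the divergence theorem. The constant matrix $\alpha_j\alpha_k$ is skew-Hermitian for $j\neq k$. Hence
\begin{equation}\label{Eq:sym}
\langle Lv,w\rangle=\langle v,Lw\rangle\qquad\text{for all } v,w\in H^1(B_1;\CC^N).
\end{equation}

\subsection{Dilates of a solution}
Let $\UU\in H^1_{\operatorname{loc}}(\R^n;\CC^N)$ be a bounded solution of \eqref{Eq:Dirac}, and fix a center $x_0\in\R^n$. For $r>0$ and $y\in B_1$ set
$$
u_r(y):=\UU(x_0+ry),\qquad h(r):=\|u_r\|=\Big(\frac{1}{|B_r(x_0)|}\int_{B_r(x_0)}|\UU|^2\dd x\Big)^{1/2}\leq\Lambda .
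$$
The map $r\mapsto u_r$ is $C^1$ from $(0,\infty)$ to $L^2(B_1;\CC^N)$, and $r\partial_ru_r=y\cdot\nabla u_r$. Indeed, this is the chain rule for smooth functions, and if we approximate $\UU$ by smooth functions in $H^1_{\operatorname{loc}}$, their dilates converge to $u_r$ in $H^1(B_1;\CC^N)$ locally uniformly in $r$. Applying \eqref{Eq:polar} to $u_r$ and using \eqref{Eq:Dirac}, we obtain
\begin{equation}\label{Eq:ode}
r\partial_ru_r=-Lu_r+rf_r,\qquad \|f_r\|\leq Kh(r),
\end{equation}
where $f_r(y):=-i(\alpha\cdot y)\VV(x_0+ry)u_r(y)$.

\section{Two estimates for the quadratic means}\label{Sec:means}

By \eqref{Eq:sym}, the operator $L$ drops out of \eqref{Eq:ode} when $u_r$ is paired with a constant, or with a second dilate moving in the opposite direction. Each pairing gives one lemma.

\begin{lemma}[Mean value inequality]\label{Lem:mean}
The solution $\UU$ has a continuous representative, and $|\UU(x_0)|\leq h(r)+K\Lambda r$ for all $r>0$.
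\end{lemma}

\begin{proof}
If $\xi\in\CC^N$ is a constant unit vector, then $\langle Lu_r,\xi\rangle=\langle u_r,L\xi\rangle=0$, so \eqref{Eq:ode} gives $|\partial_r\langle u_r,\xi\rangle|\leq K\Lambda$. Thus the average $A_r(x_0)$ of $\UU$ over $B_r(x_0)$ satisfies
$$
|A_r(x_0)-A_s(x_0)|\leq K\Lambda|r-s|\qquad\text{for all } r,s>0 \text{ and } x_0\in\R^n .
$$
The continuous functions $A_s$ therefore converge uniformly as $s\to0$, and their limit equals $\UU$ almost everywhere. To conclude, let $s\to0$ above and note that $|A_r(x_0)|\leq h(r)$.
\end{proof}

\begin{lemma}[Maximum principle]\label{Lem:max}
Let $\tau\in\R$ and
$$
g(r):=r^{-\tau}\e^{4K^2r^2}h(r).
$$
If $r\geq1$ and $g(r)>0$, then $g(r)$ is not the maximum of $g$ on $[r-\frac12,r+\frac12]$.
\end{lemma}

\begin{proof}
For $t\geq0$, define radii $0<a(t)\leq r\leq b(t)$ by
$$
ab=r^2,\qquad b-a=t .
$$
They are smooth in $t$, with $a'=-a/(a+b)$ and $b'=b/(a+b)$. Let $P(t):=\langle u_a,u_b\rangle$. By \eqref{Eq:ode} and \eqref{Eq:sym},
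$$
(a+b)P'(t)=\langle Lu_a-af_a,u_b\rangle+\langle u_a,-Lu_b+bf_b\rangle=b\langle u_a,f_b\rangle-a\langle f_a,u_b\rangle .
$$
The Cauchy--Schwarz inequality now gives
\begin{equation}\label{Eq:P}
|P(t)|\leq h(a)h(b),\qquad |P'(t)|\leq Kh(a)h(b).
\end{equation}

Suppose that $g(r)$ is the maximum, and let $0\leq t\leq\delta:=\frac1{2K}$. Then $a$ and $b$ lie in $[r-\frac12,r+\frac12]$, so $g(a)g(b)\leq g(r)^2$. Since $ab=r^2$ and $a^2+b^2=2r^2+t^2$, this inequality reads
$$
h(a)h(b)\leq \e^{-4K^2t^2}h(r)^2 .
$$
Inserting it in \eqref{Eq:P}, we find
$$
h(r)^2=P(0)\leq|P(\delta)|+\int_0^\delta|P'(t)|\dd t\leq\Big(\frac1\e+\frac12\Big)h(r)^2,
$$
which is impossible because $h(r)>0$.
\end{proof}

\section{Main Results}

\subsection{The quantitative estimate}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
Let $|x_0|=R\geq2$, and let $h$ be defined with center $x_0$. Note that $\Lambda\geq1$. By Lemma \ref{Lem:mean}, applied at the origin, the quadratic mean of $|\UU|$ over $B_{1/(2K\Lambda)}(0)$ is at least $\frac12$. This ball lies in $B_{2R}(x_0)$, so
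\begin{equation}\label{Eq:low}
h(2R)\geq\tfrac12\,(4K\Lambda R)^{-n/2}.
\end{equation}
Define $\tau>0$ by
$$
2^\tau h(2R)=\Lambda\,\e^{100K^2R^2},
$$
and let $g$ be as in Lemma \ref{Lem:max}. For $4R\leq r\leq5R$ we have
\begin{equation}\label{Eq:outer}
g(r)\leq(4R)^{-\tau}\Lambda\,\e^{100K^2R^2}=(2R)^{-\tau}h(2R)<g(2R).
\end{equation}
The continuous function $g$ attains a positive maximum on $[\frac12,5R]$, at a point $r_*$. Inequality \eqref{Eq:outer} excludes $r_*\in[4R,5R]$, and Lemma \ref{Lem:max} excludes $r_*\in[1,4R]$. Hence $\frac12\leq r_*<1$, and
$$
(4R)^{-\tau}\Lambda\,\e^{100K^2R^2}<g(2R)\leq g(r_*)\leq2^\tau\e^{4K^2}\sup_{B_1(x_0)}|\UU| .
$$
It follows that $\sup_{B_1(x_0)}|\UU|\geq(8R)^{-\tau}\geq\e^{-4\tau\log R}$. Finally, by \eqref{Eq:low},
$$
\tau\log2\leq100K^2R^2+\log(2\Lambda)+\frac n2\log(4K\Lambda R)\leq C\,(K^2+\log\Lambda)R^2,
$$
with $C$ depending only on $n$. Taking the infimum over $|x_0|=R$ gives \eqref{Est:main}.
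\end{proof}

\subsection{Sharpness of the estimate}
To see that \eqref{Est:main} is optimal, we place a zero of order comparable to $R^2$ at distance $R$ from the origin. Pan and Zhang \cite{PZ26} use a zero of high order for the same purpose for the scalar $\bar\partial$-equation. To keep the solution bounded, we lower its degree step by step, alternating between holomorphic and antiholomorphic components. This device is taken from Cassano \cite[Section 3]{Ca22}, who builds on \cite{DZZ08,M91}.

\begin{proposition}\label{Prop:sharp}
Let $n\geq2$. There exist a potential with $\|\VV\|_{L^\infty}\leq2\e$ and a locally Lipschitz solution $\UU$ of \eqref{Eq:Dirac} such that $|\UU(0)|=\|\UU\|_{L^\infty}=1$ and
$$
M_R[\UU]\leq\e^{-\frac1{32}R^2\log R}\qquad\text{for } R=4^2,4^3,4^4,\dots
$$
\end{proposition}

\begin{proof}
\textbf{Step 1: Free solutions.}
Since $(\alpha_1+i\alpha_2)^2=0$, there is a unit vector $\xi$ with $(\alpha_1+i\alpha_2)\xi=0$. The unit vector $\eta:=\alpha_1\xi$ satisfies $(\alpha_1-i\alpha_2)\eta=\alpha_1(\alpha_1+i\alpha_2)\xi=0$ and
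$$
\langle\eta,\xi\rangle_{\CC^N}=\operatorname{Re}\langle(\alpha_1+i\alpha_2)\xi,\xi\rangle_{\CC^N}=0 .
$$
With $z:=x_1+ix_2$, we thus have $\Dn(p(z)\xi)=\Dn(\overline{p(z)}\eta)=0$ for every polynomial $p$.

\smallskip\noindent
\textbf{Step 2: One zero of high order.}
Let $\ell\geq2$ be even. For integers $\ell\leq k\leq2\ell$ put
$$
p_k(z):=\prod_{j=k+1}^{2\ell}\Big(\frac zj\Big)^{\ell},\qquad
\Phi_k:=\begin{cases}p_k(z)\,\xi,& k\text{ even},\\[2pt] \overline{p_k(z)}\,\eta,& k\text{ odd},\end{cases}
$$
so that $\Phi_{2\ell}=\xi$. Define a Lipschitz function $W_\ell$ on $\R^n$ by $W_\ell:=\Phi_\ell$ for $|z|\leq\ell$, by $W_\ell:=\xi$ for $|z|\geq2\ell$, and by
$$
W_\ell:=(k-|z|)\,\Phi_{k-1}+(|z|-k+1)\,\Phi_k\qquad\text{for } k-1\leq|z|\leq k,\quad \ell<k\leq2\ell .
$$
In this last region $\Phi_{k-1}$ and $\Phi_k$ are orthogonal, $|\Phi_k|\leq1$, and
$$
1\geq\frac{|\Phi_{k-1}|}{|\Phi_k|}=\Big(\frac{|z|}k\Big)^\ell\geq\Big(\frac{\ell}{\ell+1}\Big)^{\ell}\geq\frac1\e .
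$$
Therefore $|W_\ell|\geq|\Phi_k|/(\sqrt2\,\e)$ there, while $|\Dn W_\ell|=|\Phi_k-\Phi_{k-1}|\leq\sqrt2\,|\Phi_k|$. We conclude that
$$
|W_\ell|\leq1,\qquad |\Dn W_\ell|\leq2\e\,|W_\ell|\quad\text{a.e. in }\R^n,\qquad\sup_{B_1}|W_\ell|\leq\ell^{-\ell^2}.
$$

\smallskip\noindent
\textbf{Step 3: Gluing.}
For $\ell=4,4^2,4^3,\dots$, the function $W_\ell(x_1-4\ell,x_2,\dots,x_n)$ equals $\xi$ outside the slab $\{2\ell<x_1<6\ell\}$, and these slabs are disjoint. Let $\UU$ be this function on each slab, and let $\UU:=\xi$ elsewhere. Then $\UU$ is locally Lipschitz, $|\UU|\leq1=|\UU(0)|$, and $|\Dn\UU|\leq2\e\,|\UU|$ almost everywhere. So \eqref{Eq:Dirac} holds with $\VV:=-|\UU|^{-2}(\Dn\UU)\,\UU^*$ on $\{\UU\neq0\}$ and $\VV:=0$ elsewhere, and $\|\VV\|_{L^\infty}\leq2\e$. For $R=4\ell\geq16$,
\[
M_R[\UU]\leq\ell^{-\ell^2}=\e^{-\frac1{16}R^2\log(R/4)}\leq\e^{-\frac1{32}R^2\log R}.\qedhere
\]
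\end{proof}

\end{document}
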